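\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\tO}{\tilde O}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\flag}{\operatorname{flag}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\BB}{\mathbb B}
\newcommand{\Aut}{\mathcal A}
\newcommand{\qi}{q_{\mathrm{in}}}
\newcommand{\qo}{q_{\mathrm{out}}}
\newcommand{\ta}{\mathtt a}

\title{Streaming Regular Expression Search in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In streaming regular expression search, a text of length $n$ arrives character by character and is matched against an expression $R$ that is too long to store. The relevant parameter is the number $d$ of unions, Kleene stars and wildcards in $R$. For patterns with $d$ wildcards and for dictionaries of $d$ strings, both the space and the time per character can be made $\poly(d,\log n)$. For general expressions, the known small-space algorithm uses $\tO(d^3)$ space but $\tO(nd^5)$ time per character, so its total time is quadratic in $n$.

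We give a randomized algorithm that uses $\tO(d^2)$ space and $\tO(d^{\omega-1})$ amortized time per character, where $\omega\le 2.372$ is an exponent for matrix multiplication. It reports every inclusion-minimal occurrence of $R$ as soon as that occurrence ends. In particular, it decides membership and detects the first match without delay. If the exponent of matrix multiplication is $2$, then the exponent of $d$ in the running time is optimal under the Orthogonal Vectors hypothesis. We also give evidence that both qualifications are needed. In small space, a worst-case time bound would give circuits of size $2^{\ell/2}\poly(\ell)$ for all of NP, and reporting the endpoints of all occurrences would solve Subset Sum on $k$ integers in $O^*(2^{k/2})$ time and polynomial space.
\end{abstract}

\section{Introduction}
We study the search for a \emph{regular expression} in the \emph{streaming model}. An expression $R$ over an alphabet $\Sigma$ is a tree whose internal nodes are binary concatenations, binary unions and Kleene stars. Each leaf is either a \emph{literal}, which is a possibly empty string over $\Sigma$, or the \emph{wildcard} `?', which stands for an arbitrary character. Let $L(R)$ be the language of $R$, let $d$ be the number of nodes of the tree, and let $m$ be $d$ plus the total length of the literals. Once adjacent literals are merged, $d$ is proportional to one plus the number of unions, stars and wildcards.

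For a text $T$ of length $n$, write $T[i,j)=T[i]\cdots T[j-1]$. An interval $[i,j)$ is an \emph{occurrence} of $R$ if $T[i,j)\in L(R)$. It is \emph{minimal} if it contains no other occurrence. Our goal is to report the minimal occurrences, which is the shortest-match semantics of Clarke and Cormack~\cite{CC97}. We assume that $L(R)$ does not contain the empty string, since otherwise the task is trivial. The following problems are special cases.
\begin{itemize}
\item \emph{Membership.} For any expression $R$ and new characters $\#$ and $\$$, we have $T\in L(R)$ if and only if $\#R\$$ has a minimal occurrence in $\#T\$$.
\item \emph{Detection.} A prefix or a window of $T$ contains an occurrence if and only if it contains a minimal one.
\item \emph{Pattern matching with wildcards.} If all strings in $L(R)$ have the same length, then every occurrence is minimal.
\end{itemize}

\paragraph{The streaming model.}
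The algorithm preprocesses $R$ and then loses access to it. The text is read once from left to right, and \emph{time $j$} is the moment after $T[0,j)$ has been read. An occurrence $[i,j)$ has to be reported at time $j$. Everything that is remembered about $R$ or $T$ counts as space. We assume a known bound $N\ge n+m$, and characters and machine words of $\Theta(\log N)$ bits. The notation $\tO$ hides factors polynomial in $\log N$. \emph{High probability} means $1-N^{-c}$ for any desired constant $c$.

\paragraph{Related work.}
Thompson's algorithm~\cite{Tho68} uses $O(m)$ space and $O(m)$ time per character; see~\cite{BG26} for the latest savings of logarithmic factors. Bille and Thorup~\cite{BT10} reduced the time to $\tO(d)$ per character, still with $O(m)$ space. Backurs and Indyk~\cite{BI16} reduced Orthogonal Vectors to membership. By their reduction, a total time of $\tO(m+nd^{1-\epsilon})$ would refute the Orthogonal Vectors hypothesis.

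Algorithms that do not store the pattern began with exact matching, for which $O(\log m)$ words and constant time per character suffice~\cite{PP09,BG14}. Clifford et al.~\cite{CFPSS15} handled dictionaries of $d$ strings in $\tO(d)$ space and $\tO(1)$ time per character. Golan, Kopelowitz and Porat~\cite{GKP17}, whose work is our starting point, handled patterns with $d$ wildcards in $O(d\log m)$ words and $O(d+\log m)$ time per character. They later obtained $\tO(d)$ space with $\tO(1)$ time~\cite{GKP18}.

The closest earlier work is by Dudek, Gawrychowski, Gourdel and Starikovskaya~\cite{DGGS22}, who showed that small space is possible for all regular expressions. Their algorithms decide membership and report the endpoints of all occurrences in $\tO(d^3)$ space. However, they spend $\tO(nd^5)$ time \emph{per character}. This left open whether general expressions admit small space and small time together, as wildcards and dictionaries do. To our knowledge, the question was open even for membership.

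\subsection{New results}
Fix a constant $2<\omega\le3$ such that a recursive bilinear algorithm over $\mathbb Q$ multiplies $s\times s$ matrices with $O(s^\omega)$ operations. One may take $\omega=2.372$~\cite{ADVXXZ25}, and a recent preprint~\cite{OAI26a} allows any $\omega>9/4$. The choice $\omega=3$ needs no fast matrix multiplication.

\begin{theorem}\label{thm:main}
The minimal occurrences of a regular expression can be reported in the streaming model by a Monte Carlo algorithm that uses $\tO(d^2)$ space and $\tO(d^{\omega-1})$ amortized time per character. All answers are correct with high probability. The preprocessing reads $R$ once and takes $\tO(m)$ time within the same space.
\end{theorem}

For membership and detection, the total time thus drops from $\tO(n^2d^5)$ to $\tO(nd^{1.372})$, and the space drops as well. If the exponent of matrix multiplication is $2$, then the time per character is $\tO(d^{1+\epsilon})$ for every $\epsilon>0$. This would match the conditional lower bound above, which holds even with unlimited space.

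Theorem~\ref{thm:main} has two limitations that the specialized algorithms for wildcards and dictionaries do not have. Its time bound is amortized, and it does not report the endpoints of non-minimal occurrences. Removing either one would have consequences far outside pattern matching.

\begin{theorem}\label{thm:barrier}
Consider streaming algorithms for regular expressions that use $\poly(d,\log N)$ space and succeed with probability at least $2/3$.
\begin{enumerate}
\item Suppose that such an algorithm, with arbitrary preprocessing, detects the first occurrence in $\poly(d,\log N)$ worst-case time per character. Then every language in NP has circuits of size $2^{\ell/2}\poly(\ell)$ on inputs of $\ell$ bits.
\item Suppose that such an algorithm reports the endpoints of all occurrences in total time $N\cdot\poly(d,\log N)$, where the time and space bounds include the preprocessing of a read-only copy of $R$. Then Subset Sum on $k$ integers has a randomized algorithm that runs in $O^*(2^{k/2})$ time and polynomial space.
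\end{enumerate}
\end{theorem}

Here $O^*$ hides factors polynomial in the input size. No circuit bound of the form $2^{(1-\epsilon)\ell}$ is known for all of NP. For Subset Sum, the polynomial-space algorithm of~\cite{BGNV18,CJWW22} takes $O^*(2^{0.86k})$ time, and the recent $O^*(2^{k/2})$-time algorithm of~\cite{OAI26b} takes $O^*(2^{k/5})$ space. Ko~\cite[Appendix A.7]{Ko26} separates amortized from worst-case time for streaming membership in the zero-error cell-probe model. The obstacles in Theorem~\ref{thm:barrier} are of a different kind: by~\cite{BT10}, they disappear when $O(m)$ space is allowed.

\subsection{Algorithmic Overview}
\paragraph{Overview for Theorem~\ref{thm:main}.}
We parse the text into a forest of logarithmic height by alternately contracting runs of equal symbols and random pairs. The same rules break each literal into $O(\log N)$ \emph{tokens}, which appear in the forest wherever the literal occurs. This turns $R$ into an automaton with $D=\tO(d)$ states, and gives each node of the forest a $D\times D$ transition matrix. Only $O(\log N)$ matrices are needed at any time. This step is an online version of Je\.z's recompression for automata with compressed labels~\cite{Jez12}, with randomized parsing in the style of Mehlhorn, Sundar and Uhrig~\cite{MSU97}. A related parsing was used for streaming edit distance matching in~\cite{BK23}. Three difficulties remain.

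First, a dense matrix product per character costs $D^\omega$. We show that the matrix of a node spanning $r$ characters is a sum of pieces of Boolean rank $\tO(r)$, one for each dyadic interval of states, and we compute with these pieces directly. The representation is a Boolean analogue of quasiseparable matrices~\cite{Per16}. It relies on the small separators of Thompson automata, which were also exploited in~\cite{Bil06}.

Second, a token may consume many symbols of a run at once, so the matrix of a run of $t$ symbols describes walks of weight exactly $t$. Following Dudek et al.~\cite{DGGS22}, who build on~\cite{LN10,Bri17}, we read such walks off one coefficient of a polynomial whose degree is controlled by geometric weight classes. Our version preserves the low-rank structure and costs $\tO(D^{\omega-1})$ per character of the run.

The third difficulty is the main one. We can afford that computation once per run, but not each time the run grows, and yet occurrences must be reported in the middle of runs. We therefore use a relaxation, in which a walk may skip the last few symbols of an unfinished run but is \emph{flagged} if it does. The relaxation is monotone and cheap to maintain. As long as the text follows the period of the run, a flagged walk corresponds to a true occurrence that ended earlier, and so it can be ignored. Hence the relaxation is inconclusive only when the period of some run has been broken. That run is about to finish, and it pays for the exact computation.

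\paragraph{Overview for Theorem~\ref{thm:barrier}.}
A unary expression with small $d$ can encode Subset Sum, as in the NP-hardness of compressed membership~\cite{PR99}. A streaming algorithm then lists the subset sums in increasing order from a small memory state. Storing some of its states gives small circuits, and running several copies side by side gives a meet-in-the-middle algorithm without tables.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matrices}
Let $\mu(a,b,c)=abc\cdot\min(a,b,c)^{\omega-3}$. By splitting into square blocks, integer matrices of shapes $a\times b$ and $b\times c$ with $\beta$-bit entries are multiplied in $\tO(\beta\mu(a,b,c))$ time and $\tO(\beta(ab+bc+ac))$ space. We call $\mu(a,b,c)$ the \emph{cost} of the product. The function $\mu$ is symmetric and monotone, and
\begin{equation}\label{eq:cost}
\mu(\rho,s,\min(\rho,s))\le s\rho^{\omega-1},
\qquad
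\mu(s,k,s)=ks^{\omega-1}\quad\text{for }k\ge s.
\end{equation}

Let $\BB_t$ be the semiring of polynomials in $z$ with Boolean coefficients, in which terms of degree above $t$ are discarded. Addition is coefficientwise OR, and $\BB_0$ is the Boolean semiring. We write $[z^t]G$ for the coefficient of $z^t$ in $G$. Substituting a large power of two for $z$ reduces matrix products over $\BB_t$ to integer products with $\beta=\tO(t+1)$.

For an $s\times s$ matrix $G$ over $\BB_t$, let $G^*=\sum_{k\ge0}G^k$. A walk that returns to an index with the same accumulated degree can be shortened, so powers above $s(t+1)$ add nothing. Hence $G^*$ is obtained by squaring $\Id+G$ a total of $\lceil\log_2(s(t+1))\rceil$ times.

A Boolean matrix $M$ acts on a row vector $v$ over $\mathbb R\cup\{-\infty\}$ by
\[
(vM)[u']=\max\{v[u]: M[u,u']=1\},
\]
where $\max\emptyset=-\infty$. Maxima of vectors and additions of scalars are taken entrywise. We have $v(MM')=(vM)M'$ and $v(M+M')=\max(vM,vM')$.

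\subsection{Parsing}
Let $H=\Theta(\log N)$ be a sufficiently large even integer. Every \emph{node} has a level in $\{0,\dots,H\}$ and a \emph{name} of $O(\log N)$ bits. A node of level $0$ is a character of the parsed string, and is named by that character. For each level $h$ we independently draw two pairwise independent hash functions with uniform values: $\beta_h$ with range $\{0,1\}$, and $\eta_h$ with a range of sufficiently large size $N^{O(1)}$.

A sequence of level-$h$ nodes is divided into \emph{blocks} by placing \emph{cuts}. Consider adjacent nodes with names $a$ and $b$.
\begin{itemize}
\item If $h$ is even, there is a cut between them when $a\ne b$. A block is a \emph{run} of $t$ nodes with a common name $a$, and its \emph{key} is $(a,t)$.
\item If $h$ is odd, there is a cut between them unless $\beta_h(a)=0$ and $\beta_h(b)=1$. A block has one or two nodes, and its key is the list of their names.
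\end{itemize}
\emph{Contracting} a block creates a node of level $h+1$. Its children are the nodes of the block, and its name is $\eta_h$ of the key. For a node or a sequence of consecutive nodes $Y$, let $\str(Y)$ be the string that $Y$ spans and let $|Y|$ be the length of that string.

\paragraph{Parsing the text.}
Let $T_j^0=T[0,j)$. Obtain $T_j^{h+1}$ by contracting all blocks of $T_j^h$ except the last. That last block is the \emph{pending block} $B_h$; it is empty if $T_j^h$ is empty. A cut depends only on two adjacent names. By induction on $h$, it follows that $T_{j+1}^h$ extends $T_j^h$ by at most one node.

Let $e_h$ be the length of the prefix of $T$ spanned by $T_j^h$. Then $e_0=j$, and $B_h$ spans $[e_{h+1},e_h)$. Both $B_h$ and $e_h$ depend on the current time $j$.

\paragraph{Parsing the literals.}
For a literal $A$, let $A^0=A$. Obtain $A^{h+1}$ by contracting all blocks of $A^h$ except the first and the last. We call those two blocks, which may coincide, the \emph{outer} blocks.

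\begin{lemma}\label{lem:good}
With high probability, $T_n^H$ and all the sequences $A^H$ are empty, and any two nodes with the same level and name have identical subtrees.
\end{lemma}
\begin{proof}
At most $N$ keys occur at level $h$, and they are independent of $\eta_h$. So with high probability no $\eta_h$ has a collision on these keys. The claim on subtrees follows by induction on the level.

Let $h$ be even, and condition on a sequence $S^h$ that is $T_n^h$ or some $A^h$. This fixes the number $s$ of nodes of $S^{h+1}$, which is at most that of $S^h$. Adjacent nodes of $S^{h+1}$ come from different keys. They get different names with probability at least $4/5$, and then form a block with probability $1/4$. At least one block is not contracted, so for $s\ge1$ the expected number of nodes of $S^{h+2}$ is at most $\frac45(s-1)$. Hence the expected total number of nodes of level $H$ is at most $N(4/5)^{H/2}$, and Markov's inequality applies.
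\end{proof}

From now on we assume the conclusion of Lemma~\ref{lem:good}. Then $e_H=0$, so $B_{H-1},\dots,B_0$ partition $T[0,j)$. We write $X^t$ for a run of $t$ copies of a node $X$.

\begin{lemma}\label{lem:few}
Fix a time $j$ and a level $h<H$. Fewer than $H$ positions strictly between $e_h$ and $j$ ever become endpoints of level-$h$ nodes.
\end{lemma}
\begin{proof}
Consider a position strictly inside the span of $B_g$, where $g<h$. The level-$g$ sequence is already final around it and has no cut there. So the position never becomes an endpoint of a node of level above $g$. Only $e_{h-1},\dots,e_1$ remain.
\end{proof}

\subsection{The Automaton}
The outer blocks of all levels partition a literal. We turn them into \emph{tokens}. An outer run of $x$ nodes of even level $h$ with name $a$ becomes the token $(h,a,x)$. Each node with name $a$ in an outer block of odd level $h$ becomes the token $(h,a,1)$. Replace every nonempty literal by the left-to-right concatenation of its $O(H)$ tokens.

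Let $\Aut$ be the Thompson automaton of the resulting tree, with initial state $\qi$ and accepting state $\qo$. We use the variant in which each tree node has its own entry state and exit state. The two states of a leaf are joined by an edge labeled with a token, a wildcard or $\varepsilon$. An internal node contributes $O(1)$ $\varepsilon$-edges among its own states and those of its children. There are no loops or parallel edges. After padding, the number of states is a power of two $D=O(dH)$. The next lemma is standard and is proved in Appendix~\ref{app:cut}.

\begin{lemma}\label{lem:cut}
In $\tO(D)$ time one can number the states $0,\dots,D-1$ so that every gap between consecutive numbers is crossed by at most $\chi=O(\log D)$ edges.
\end{lemma}

Let $K_{h,a,x}$, $K_?$ and $K_\varepsilon$ be the Boolean adjacency matrices of the edges with the respective labels, and let $E=K_\varepsilon^*$. Let $\iota$ be the vector with $\iota[u]=0$ if $E[\qi,u]=1$, and $\iota[u]=-\infty$ otherwise.

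\section{A Generic Algorithm}\label{sec:generic}

\begin{definition}
A \emph{route} is a walk in $\Aut$ whose edges consume consecutive pieces of the parsed text. An $\varepsilon$-edge consumes nothing. A wildcard edge consumes one node of level $0$. An edge labeled $(h,a,x)$ consumes $x$ consecutive level-$h$ nodes that are named $a$ and belong to one block.
\end{definition}

\begin{lemma}\label{lem:route}
The interval $[i,j)$ is an occurrence if and only if at time $j$ there is a route from $\qi$ at position $i$ to $\qo$ at position $j$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:good}, a token can only consume the string from which it was made. So a route from $\qi$ to $\qo$ consumes a string of $L(R)$.

For the converse, it suffices to show that the tokens of a literal $A$ can consume any copy of $A$ in $T[0,j)$. We claim that each nonempty $A^h$ appears in $T_j^h$ at the corresponding position. This is clear for $h=0$. If it holds for $h$, then the cuts inside this copy of $A^h$ are the same as in $A^h$. Thus each block of $A^h$ that is not outer is a complete block of $T_j^h$, and is not the last one. It is contracted to the same name in both parses, which proves the claim for $h+1$. Finally, an outer block contains no cut, so it lies within one block of $T_j^h$, where its tokens can consume it.
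\end{proof}

\paragraph{Summaries.}
Let $Y$ be a node or a prefix of a block. A route is \emph{inside} $Y$ if it stays within the span of $Y$, endpoints included, and consumes only nodes of $Y$ and their descendants. The \emph{summary} of $Y$ has two parts.
\begin{itemize}
\item The Boolean matrix $M_Y$ has $M_Y[u,u']=1$ if some route inside $Y$ leads from $u$ at the left end of $Y$ to $u'$ at the right end.
\item The entry $\sigma_Y[u]$ of the vector $\sigma_Y$ is the largest offset from the left end at which a route inside $Y$ can start in $\qi$ and reach $u$ at the right end. It is $-\infty$ if there is no such route.
\end{itemize}
The empty sequence has the summary $(E,\iota)$.

\begin{lemma}\label{lem:rec}
Let $X$ be a node with level $h$ and name $a$, and write $K_x=K_{h,a,x}$.
\begin{enumerate}
\item If $h=0$, then $M_X=E(K_1+K_?)E$ and $\sigma_X=\max(\iota+1,\ \iota M_X)$.
\item If the children of $X$ form the block $B$, then $M_X=M_B+EK_1E$ and $\sigma_X=\max(\sigma_B,\ \iota M_X)$.
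\item If $h$ is odd and $XX'$ is a block, then $M_{XX'}=M_XM_{X'}$ and $\sigma_{XX'}=\max(\sigma_XM_{X'},\ |X|+\sigma_{X'})$.
\item If $h$ is even and $t\ge1$, then
\begin{align}
M_{X^t}&=M_{X^{t-1}}M_X+\sum_{x=2}^t M_{X^{t-x}}K_xE,\label{eq:runM}\\
\sigma_{X^t}&=\max\Bigl((t-1)|X|+\sigma_X,\ \sigma_{X^{t-1}}M_X,\ \max_{2\le x\le t}\sigma_{X^{t-x}}K_xE\Bigr).\label{eq:runS}
\end{align}
For $0\le t'\le t$, the entry $\sigma_{X^{t'}}[u]$ equals $\sigma_{X^t}[u]-(t-t')|X|$ if this is nonnegative, and $-\infty$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
A route inside $X$ either consumes $X$ itself with one edge or consumes only proper descendants of $X$. This gives parts 1 and 2. An edge that consumes nodes of level below $h$ consumes siblings, so it cannot cross the boundary between two level-$h$ nodes. Tokens of odd level have $x=1$, which gives part 3.

For part 4, consider a route inside $X^t$ that reaches the right end. An edge that crosses the left end of the last copy of $X$ must consume the last $x\ge2$ copies, and only $\varepsilon$-edges follow it. If there is no such edge, then the route lies inside the last copy or splits at its left end. These cases give \eqref{eq:runM} and~\eqref{eq:runS}. Finally, shifting by $(t-t')|X|$ identifies the routes inside $X^{t'}$ with the routes inside $X^t$ that start at offset at least $(t-t')|X|$.
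\end{proof}

By the last statement, \eqref{eq:runS} can be evaluated from $\sigma_{X^{t-1}}$ and the summary of $X$ alone. This takes one multiplication by $M_X$, one scan of the edges of $\Aut$, and one multiplication by $E$. In contrast, \eqref{eq:runM} refers to a history that we cannot store.

\paragraph{Reporting.}
Define the vectors
\begin{equation}\label{eq:v}
v_H=\iota,\qquad v_h=\max\bigl(v_{h+1}M_{B_h},\ e_{h+1}+\sigma_{B_h}\bigr)\quad\text{for }h=H-1,\dots,0.
\end{equation}
No edge of a route crosses the boundary between two pending blocks. So by Lemma~\ref{lem:route}, $v_0[\qo]$ is the largest start of an occurrence that ends at $j$. Let $i^*$ be the largest start of an occurrence that ends before $j$, or $-1$ if there is none. A minimal occurrence ends at $j$ if and only if $v_0[\qo]>i^*$, and it then starts at $v_0[\qo]$.

This gives the algorithm of Figure~\ref{fig:generic}. For each pending block $B_h$ it stores the key, the span, the vector $\sigma_{B_h}$, and the summaries of its at most two distinct nodes.

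\begin{figure}[ht]
\hrule\smallskip
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Let $X$ be the new node of level $0$. Compute its summary and set $h\gets0$.
\item While $B_h$ is nonempty and there is a cut between its last node and $X$:\\
contract $B_h$ into a node $X'$ and compute the summary of $X'$;\\
then set $B_h\gets(X)$, $X\gets X'$ and $h\gets h+1$.
\item Append $X$ to $B_h$.
\item Compute $y=v_0[\qo]$. If $y>i^*$, report $[y,j)$ and set $i^*\gets y$.
\end{enumerate}
\hrule
\caption{The generic algorithm on the arrival of $T[j-1]$.}\label{fig:generic}
\end{figure}

\paragraph{A direct implementation.}
Sections~\ref{sec:fact} and~\ref{sec:runs} show how to compute the matrix of a block $B$ from the matrices of its nodes in $\tO(|B|D^{\omega-1})$ time and $\tO(D^2)$ space. Steps 1--3 then take $\tO(nD^{\omega-1})$ time in total. If Step 4 recomputes the matrices of all pending blocks, we learn the endpoints of \emph{all} occurrences in $\tO(d^2)$ space and $\tO(nd^{\omega-1})$ time per character. Section~\ref{sec:main} removes the factor $n$ for minimal occurrences.

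\section{The Factorization}\label{sec:fact}
In this section and the next, $I$ and $J$ range over the dyadic intervals of $[0,D)$. A matrix indexed by $I\times I$ is also viewed as a $D\times D$ matrix that is zero elsewhere.

\begin{definition}
A \emph{factorization of order $r$} of a $D\times D$ matrix $M$ over $\BB_t$ is a representation $M=\sum_IU_IV_I$, where $U_I$ has shape $I\times r_I$, $V_I$ has shape $r_I\times I$, and $r_I\le\min(r,|I|)$.
\end{definition}

If a construction produces $r_I>|I|$, we \emph{trim} the pair $(U_I,V_I)$ by replacing it with $(U_IV_I,\Id)$. A factorization of order $r$ has $\tO(D\min(r,D))$ entries. For Boolean $M$, it lets us compute $vM=\max_I(vU_I)V_I$ in time proportional to its size. We write $M_{\subseteq I}=\sum_{J\subseteq I}U_JV_J$ and define $M_{\subsetneq I}$ likewise.

We describe computations on factorizations as \emph{programs}, so that we can later run them in another semiring. Each instruction of a program creates a matrix. It either multiplies two earlier matrices, or sets each entry to a sum of prescribed earlier entries. The second type covers sums, submatrices and concatenations. The \emph{depth} is the length of the longest chain of dependent instructions. A program is \emph{$\rho$-cheap} if its products have total cost $\tO(D\rho^{\omega-1})$, and its matrices and sums have total size $\tO(D\rho)$.

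\begin{lemma}\label{lem:ops}
The following hold over $\BB_t$ for $0\le t\le N$.
\begin{enumerate}
\item The adjacency matrix of any set of edges of $\Aut$, each weighted by a monomial, has a factorization of order $\chi$ whose entries are zeros or monomials. It can be built in $\tO(D)$ time.
\item From factorizations of $M$ and $M'$ of orders $r$ and $r'$, a $\min(r+r',D)$-cheap program of constant depth computes factorizations of $M+M'$ and $MM'$ of order $r+r'$.
\item From a factorization $W=\sum_IU_IV_I$ of order $r$, a $\min(r,D)$-cheap program of depth $O(\log^2N)$ computes matrices $P_I$ and $Q_I$, of the same shapes as $U_I$ and $V_I$, with $W^*=\Id+\sum_IP_IQ_I$. If $U_I$ has no constant term, then neither does $P_I$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Part 1.} Assign each edge to the smallest $I$ that contains both of its ends. The edge contributes one column to $U_I$ and one row to $V_I$. It crosses the middle gap of $I$, so at most $\chi$ edges are assigned to $I$. Trimming keeps the entries monomial, since there are no parallel edges.

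\smallskip\noindent\textbf{Part 2.} Let $M'=\sum_IU'_IV'_I$ and $\rho=\min(r+r',D)$. For the sum, concatenate the factors. For the product, recall that two dyadic intervals are nested or disjoint, so
\[
MM'=\sum_I\Bigl(U_I\,(V_IM'_{\subseteq I})+(M_{\subsetneq I}U'_I)\,V'_I\Bigr).
\]
To compute $V_IM'_{\subseteq I}$, take each $J\subseteq I$ and multiply the columns of $V_I$ that belong to $J$ first by $U'_J$ and then by $V'_J$. The three dimensions of each product are at most $\rho$, $|J|$ and $\min(\rho,|J|)$. By~\eqref{eq:cost} its cost is at most $|J|\rho^{\omega-1}$, and its matrices have $O(|J|\rho)$ entries. Since $\sum_I\sum_{J\subseteq I}|J|=O(D\log^2D)$, this is $\rho$-cheap. The matrices $M_{\subsetneq I}U'_I$ are handled symmetrically. Trimming is needed only when $|I|\le\rho$, and it then costs $O(|I|^\omega)=O(|I|\rho^{\omega-1})$.

\smallskip\noindent\textbf{Part 3.} Process the intervals by increasing length, and put
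\[
C_I=\Id+\sum_{J\subsetneq I}P_JQ_J,\qquad P_I=C_IU_I\,(V_IC_IU_I)^*,\qquad Q_I=V_IC_I.
\]
We claim that $(W_{\subseteq I})^*=C_I+P_IQ_I$. The matrix $W_{\subsetneq I}$ is zero if $|I|=1$, and otherwise it is block diagonal with one block for each half of $I$. So by induction its star is $C_I$. The claim follows from the identity
\[
(G+UV)^*=G^*+G^*U(VG^*U)^*VG^*,
\]
which groups the terms on the left by their number of factors $UV$.

We never form $C_I$ itself. The products $C_IU_I$ and $V_IC_I$ are computed as in Part 2. What remains for $I$ is two more products and $O(\log N)$ squarings of an $r_I\times r_I$ matrix, each of cost at most $|I|\min(r,D)^{\omega-1}$. Each of the $O(\log D)$ interval lengths adds $O(\log N)$ to the depth.
\end{proof}

In particular, $E$ has a factorization of order $\chi+1$, in which $\Id$ is stored on the singleton intervals. We compute it during the preprocessing in $\tO(D)$ time. For any weighted set of edges $K$, the matrix $EKE$ then has order $\gamma=3\chi+2$.

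\section{The Matrix of a Run}\label{sec:runs}

\begin{lemma}\label{lem:run}
Let $X$ be a node of even level and let $1\le t\le N$. Given a factorization of $M_X$ of order $r$, one can compute a factorization of $M_{X^t}$ of order $t(r+\gamma)$ in $\tO(t(r+\gamma)D^{\omega-1})$ worst-case time and $\tO(D^2)$ space. The result is correct with high probability.
\end{lemma}

The proof uses the following way to extract a coefficient, which is proved in Appendix~\ref{app:coef}.

\begin{lemma}\label{lem:coef}
Let $0\le t\le L$, and let $p$ be an odd prime that divides none of the numbers $2^i-1$ with $1\le i\le L+1$. There are $c_L,\dots,c_0\in\mathbb F_p$ and $\theta\in\mathbb F_p\setminus\{0\}$ such that
\[
\sum_{k=0}^Lc_kF(2^k)=\theta\cdot[z^t]F
\]
for every $F\in\mathbb F_p[z]$ of degree at most $L$. The $c_k$ can be generated in this order with $\poly(\log L,\log p)$ space and $\poly(\log L,\log p)$ time each.
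\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:run}]
Let $\rho=\min(r+\gamma,D)$. In the notation of Lemma~\ref{lem:rec}, define over $\BB_t$
\[
W=z\Bigl(M_X+E\Bigl(\sum_{x=2}^tz^{x-1}K_x\Bigr)E\Bigr).
\]
Every summary satisfies $M_Y=EM_Y=M_YE$, so unrolling~\eqref{eq:runM} gives $M_{X^t}=[z^t]W^*$. Factorize the matrix in the outer parentheses with order $r+\gamma$, multiply its left factors by $z$, and apply Part 3 of Lemma~\ref{lem:ops}. We obtain a $\rho$-cheap program $\Pi$ of depth $\delta=O(\log^2N)$ whose input entries are zeros or monomials. Its outputs satisfy
\begin{equation}\label{eq:PQ}
M_{X^t}=[z^t]\sum_IP_IQ_I=\sum_I\sum_{i=1}^t\bigl([z^i]P_I\bigr)\bigl([z^{t-i}]Q_I\bigr).
\end{equation}
The term $i=0$ is absent because $P_I$ has no constant term. We evaluate~\eqref{eq:PQ} in $\tO(t\rho D^{\omega-1})$ time. Note that $tD\rho^{\omega-1}\le t\rho D^{\omega-1}$.

\paragraph{Short runs.}
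Suppose that $t\rho\le D$. Run $\Pi$ on explicit polynomials, in $\tO(tD\rho^{\omega-1})$ time and $\tO(tD\rho)=\tO(D^2)$ space. For each $I$, the inner sum in~\eqref{eq:PQ} is one product with inner dimension at most $t\rho$. After trimming, this is the required factorization. By~\eqref{eq:cost}, trimming costs at most $\sum_It\rho|I|^{\omega-1}=\tO(t\rho D^{\omega-1})$.

\paragraph{Long runs.}
Suppose from now on that $t\rho>D$. It suffices to compute $M_{X^t}$ explicitly, since an explicit matrix is a factorization of order $D<t(r+\gamma)$. The polynomials no longer fit in memory, so we evaluate them at points. Evaluation cannot discard terms of high degree. We therefore first turn $\Pi$ into a program $\hat\Pi$ over $\mathbb N[z]$ whose degrees are $O(t)$ without truncation.

Let $\epsilon=1/(\delta+1)$ and let $\kappa$ be the least integer with $2^{1-\kappa}\le\epsilon$. For an integer $y\ge0$, let $\up(y)$ be the least integer that is at least $y$ and has the form $a2^i$ with integers $0\le a<2^\kappa$ and $i\ge0$. Then $\up(y)\le(1+\epsilon)y$. The set $\Lambda$ of values of $\up$ in $[0,3t]$ has size $O(\delta\log N)$.

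The program $\hat\Pi$ replaces each matrix $G$ of $\Pi$ by matrices $G^{(b)}$ for $b\in\Lambda$. An input monomial $z^x$ is placed in the matrix with $b=\up(x)$. Sums are performed separately for each $b$. A product $G=G_1G_2$ becomes
\[
G^{(b)}=\sum_{b_1,b_2\in\Lambda:\ \up(b_1+b_2)=b}G_1^{(b_1)}G_2^{(b_2)}.
\]
Since $|\Lambda|=\tO(1)$, the program $\hat\Pi$ is still $\rho$-cheap. Let $\hat G=\sum_bG^{(b)}$.

\begin{claim}\label{clm:degree}
The degree of $\hat G$ is at most $3t$. For $x\le t$, the monomial $z^x$ appears in an entry of $\hat G$ if and only if it appears in that entry of $G$.
\end{claim}
\begin{proof}
By induction, $G^{(b)}$ has degree at most $b$, and each of its monomials of degree at most $t$ appears in the same entry of $G$.

Conversely, let $G$ have depth $k$. We show that a monomial $z^x$ of $G$ appears in the same entry of some $G^{(b)}$ with $b\le(1+\epsilon)^{k+1}x$. This is clear for inputs and sums. In a product, $z^x$ arises from monomials $z^{x_1}$ and $z^{x_2}$ with $x_1+x_2=x$. By induction they have labels $b_i\le(1+\epsilon)^kx_i$. Thus
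\[
\up(b_1+b_2)\le(1+\epsilon)^{k+1}x\le(1+\epsilon)^{\delta+1}t<3t,
\]
so this label belongs to $\Lambda$ and the term is kept.
\end{proof}

By Claim~\ref{clm:degree}, the matrix $F=\sum_I\hat P_I\hat Q_I$ has degree at most $L=6t$, and $[z^t]F$ is nonzero exactly where $M_{X^t}$ is.

\paragraph{Choosing a prime.}
Each entry of a matrix $G^{(b)}$ is a sum of $N^{O(1)}$ products of at most two entries of smaller depth. Evaluating at $z=1$ shows that the coefficients of $F$ are at most $N^{O(2^\delta)}$. So only $2^{O(\log^2N)}$ primes divide a nonzero entry of $[z^t]F$ or a number $2^i-1$ with $1\le i\le L+1$. Draw a uniformly random prime $p$ of $C\log^2N$ bits, for a large constant $C$, by testing $\tO(1)$ random integers. With high probability a prime is found and it is none of those above. By Lemma~\ref{lem:coef}, $M_{X^t}$ is then the pattern of nonzero entries of
\begin{equation}\label{eq:sum}
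\sum_{k=0}^L\sum_Ic_k\,\hat P_I(2^k)\,\hat Q_I(2^k)\pmod p.
\end{equation}

\paragraph{Complexities.}
Running $\hat\Pi$ modulo $p$ at one point takes $\tO(D\rho^{\omega-1})$ time and $\tO(D\rho)$ space. All $L+1$ points take $\tO(tD\rho^{\omega-1})$ time.

We process the points in batches of $\lceil D/\rho\rceil$, and store the outputs of one batch in $\tO(D^2)$ space. For a fixed $I$, the contribution of a batch to~\eqref{eq:sum} is one product with inner dimension at most $2D$. By~\eqref{eq:cost} its cost is at most $2D|I|^{\omega-1}$. Hence a batch is added to a $D\times D$ accumulator in $\tO(D^\omega)$ time. Since $t\rho>D$, there are $O(t\rho/D)$ batches, and the total time is $\tO(t\rho D^{\omega-1})$.
\end{proof}

\begin{lemma}\label{lem:node}
The matrices of the generic algorithm can be kept so that every node or nonempty block $Y$ has a factorization of order $\tO(|Y|)$. It is computed from those of the children or nodes of $Y$ in $\tO(|Y|D^{\omega-1})$ time and $\tO(D^2)$ space. A vector is multiplied by $M_Y$ in $\tO(|Y|D)$ time.
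\end{lemma}
\begin{proof}
Evaluate the formulas of Lemma~\ref{lem:rec} by Lemma~\ref{lem:ops}, and use Lemma~\ref{lem:run} for runs. Let $s(Y)\le H|Y|$ be the number of nodes in the subtrees of $Y$. We show that a node $X$ gets order at most $2\gamma s(X)-\gamma$ and a block $B$ gets order at most $2\gamma s(B)$.

A node of level $0$ has order $\gamma$. The order of a block is at most the sum of the orders of its nodes plus $\gamma$ for each node. Contracting a block adds $\gamma$ to the order and $1$ to $s$. This proves both bounds, and the time bounds follow.
\end{proof}

\section{The Algorithm of Theorem~\ref{thm:main}}\label{sec:main}
It remains to implement Step 4 of Figure~\ref{fig:generic} without computing the matrix of a pending run each time that run grows.

A pending run becomes \emph{open} when it is created and whenever it grows. It becomes \emph{settled} when its current matrix has been computed. Empty blocks and blocks of odd level are always settled: we compute their matrices as soon as they change.

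\begin{definition}
A pending run $B_h=X^t$ is \emph{alive} at time $j$ if $T[e_{h+1},j)$ is a prefix of the infinite string $\str(X)\str(X)\cdots$. Otherwise it is \emph{dead}.
\end{definition}

The algorithm does not know which runs are alive. This notion is used only in the analysis.

\subsection{The Relaxation}
Let $\flag(y)=\lfloor y\rfloor+\frac12$ and $\flag(-\infty)=-\infty$. On integers and half-integers this map is monotone and idempotent, and $\flag(y)\ge y$. Applied entrywise, it commutes with maxima and with the action of Boolean matrices.

We redefine the vectors $v_h$. For a pending run $B_h=X^t$ and $0\le k\le t$, let
\begin{equation}\label{eq:w}
w_k=\max\Bigl(v_{h+1}M_{X^k},\ \max_{0\le k'<k}\flag\bigl(v_{h+1}M_{X^{k'}}\bigr)\Bigr).
\end{equation}
If $B_h$ is open, we use $w_t$ in place of $v_{h+1}M_{B_h}$ in~\eqref{eq:v}. If $B_h$ is settled, we leave~\eqref{eq:v} unchanged.

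\begin{lemma}\label{lem:table}
For a fixed vector $v_{h+1}$, the \emph{table} $w_0,\dots,w_t$ can be stored in $O(D^2)$ words and extended by one vector in $\tO(|X|D)$ time.
\end{lemma}
\begin{proof}
Each entry $w_k[u]$ is nondecreasing in $k$. Its finite values are entries of $v_{h+1}$ or their flagged versions, so it changes at most $2D$ times. We store only the changes, and access $w_k[u]$ by binary search.

We have $w_0=v_{h+1}E$, and we claim that for $k\ge1$
\begin{equation}\label{eq:wrec}
w_k=\max\Bigl(\flag(w_{k-1}),\ w_{k-1}M_X,\ \max_{2\le x\le k}w_{k-x}K_xE\Bigr).
\end{equation}
Write $y_k=v_{h+1}M_{X^k}$. The first term of~\eqref{eq:wrec} equals $\max_{k'<k}\flag(y_{k'})$. Substitute~\eqref{eq:w} into the other terms. By~\eqref{eq:runM}, the parts $y_{k-1}M_X$ and $y_{k-x}K_xE$ together give $y_k$. The remaining parts are
\begin{align*}
\flag(y_{k'}M_X)&\le\flag(y_{k'+1})&&\text{with }k'+1<k,\\
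\flag(y_{k'}K_xE)&\le\flag(y_{k'+x})&&\text{with }k'+x<k,
\end{align*}
and they are dominated by the first term. This proves~\eqref{eq:wrec}. Evaluating it takes one multiplication by $M_X$, one table access per edge of $\Aut$, and one multiplication by $E$.
\end{proof}

\begin{lemma}\label{lem:relax}
Let $y=v_0[\qo]$ at time $j$, for any choice of which runs are open.
\begin{enumerate}
\item Every occurrence $[i,j)$ has $i\le y$.
\item If $y$ is an integer, then $[y,j)$ is an occurrence.
\item If $y=i+\frac12$ for an integer $i$ and every open run is alive, then $[i,j')$ is an occurrence for some $j'<j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $w_t\ge v_{h+1}M_{X^t}$, the new vectors dominate those of Section~\ref{sec:generic}. This gives part 1.

Suppose that $y$ is finite, and trace it back through the maxima. It first appears in some $v_g$ as the integer $i=\lfloor y\rfloor$, taken from $e_{g+1}+\sigma_{B_g}$, or from $\iota$ if $g=H$. It then passes through $B_{g-1},\dots,B_0$. Concatenating the corresponding walks shows that
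\[
T[i,e_g)\,S_{g-1}\cdots S_0\in L(R).
\]
Here $S_h=\str(B_h)$, except when $B_h=X^t$ is open and a flagged term of~\eqref{eq:w} was used. In that case $S_h=\str(X)^{k'}$ for some $k'<t$, and we say that $S_h$ is \emph{shortened}. The value $y$ is an integer if and only if no $S_h$ is shortened. This gives part 2.

For part 3, we prove by induction on $h$ that $S_{h-1}\cdots S_0$ is a prefix of $T[e_h,j)$. For $h=0$ both strings are empty. The step from $h$ to $h+1$ is immediate if $S_h$ is not shortened. Otherwise let $Z=\str(X)$. The run is alive, so $T[e_{h+1},j)=Z^t\,T[e_h,j)$ is a prefix of $Z^\infty$. Then $T[e_h,j)$ is a prefix of $Z^\infty$, and by induction so is $Z^{k'}S_{h-1}\cdots S_0$. This string is shorter than $T[e_{h+1},j)$, and hence is a prefix of it.

Taking $h=g$, the displayed string of $L(R)$ is a prefix of $T[i,j)$. It is a proper prefix, because some $S_h$ is shortened.
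\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The preprocessing parses each literal online, keeping only the first and the last block of each level. It then builds $\Aut$, the numbering of its states and the factorization of $E$. This takes one pass, $\tO(m)$ time and $\tO(d)$ space.

\paragraph{Updating the vectors.}
We keep all vectors $v_h$, and a table for every pending run, whether it is open or settled. Suppose that Step 3 of Figure~\ref{fig:generic} appends a node to $B_g$. The higher blocks do not change, and so neither does $v_{g+1}$. If $B_g$ is a run, we extend its table by one vector, starting a new table if $B_g$ was empty. We then recompute $v_g$. Each lower block now consists of a single new node, and we build its table and vector from scratch, in order of decreasing level.

\paragraph{Scheduling the exact computations.}
Every open run owns a \emph{job}, which is a suspended execution of Lemma~\ref{lem:run} for that run. A job keeps its progress from one character to the next. It is discarded when the run is contracted, and it is replaced by a new job when the run grows. A \emph{round} executes one machine instruction of every job. Step 4 becomes the following test of $y=v_0[\qo]$.
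\begin{itemize}
\item If $\lfloor y\rfloor\le i^*$, report nothing.
\item If $y$ is an integer larger than $i^*$, report $[y,j)$ and set $i^*\gets y$.
\item Otherwise the test is \emph{inconclusive}. Execute rounds until some job finishes, say at level $h$. Mark $B_h$ as settled and recompute $v_h$. Then \emph{rebuild} the tables and vectors of all lower levels, and repeat the test.
\end{itemize}
If no run is open, then no value is flagged and the test is conclusive. So the loop ends. The first two outcomes are correct by parts 1 and 2 of Lemma~\ref{lem:relax}, and they maintain the meaning of $i^*$.

\begin{claim}\label{clm:rounds}
The total number of rounds is $\tO(nD^{\omega-1})$.
\end{claim}
\begin{proof}
In an inconclusive test, $y=i+\frac12$ with $i>i^*$. By the definition of $i^*$, no occurrence starts at $i$ and ends before $j$. By part 3 of Lemma~\ref{lem:relax}, some open run is therefore dead. So every round advances the job of a dead run, and we charge the round to that job.

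Follow one run of level $h$ from its creation until it is contracted or the text ends, and let $B$ be its final value. Suppose that it is first dead at time $j$. Then $B$ ends strictly before position $j$, since otherwise the run would have been alive at that time. By Lemma~\ref{lem:few}, the run grows fewer than $H$ times after time $j$. Hence at most $H$ of its jobs are charged. Each of them has $\tO(|B|D^{\omega-1})$ instructions by Lemma~\ref{lem:node}. The final runs of one level have disjoint spans, and there are $H$ levels.
\end{proof}

\begin{claim}\label{clm:rebuild}
The work that follows finished jobs takes $\tO(nD^{\omega-1})$ time in total.
\end{claim}
\begin{proof}
Suppose that a job of level $h$ finishes at time $j$. Recomputing $v_h$ takes time proportional to the size of the factorization that the job has just written, so it is paid for by the instructions of the job. By Lemmas~\ref{lem:node} and~\ref{lem:table}, rebuilding takes $\tO(D\sum_{g<h}|B_g|)=\tO(D(j-e_h))$ time. We charge $\tO(D)$ to each position of $[e_h,j)$.

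At most one job of level $h$ finishes for each value of $e_h$. So the intervals charged at level $h$ have distinct left ends, and these are endpoints of level-$h$ nodes. If several of the intervals share a position, then the earliest one contains the left ends of all the others in its interior. By Lemma~\ref{lem:few}, each position is charged at most $H$ times per level. Rebuilding thus takes $\tO(nD)$ time in total.
\end{proof}

\paragraph{Complexities.}
Creating a node $X$ and updating the vectors and the table of its level takes $\tO(|X|D^{\omega-1})$ time. A block $B$ of odd level changes at most twice, at a cost of $\tO(|B|D^{\omega-1})$ each time. The nodes of one level have disjoint spans, so all this work takes $\tO(nD^{\omega-1})$ time. A round takes $O(H)$ time. With Claims~\ref{clm:rounds} and~\ref{clm:rebuild}, the total time is $\tO(nD^{\omega-1})=\tO(nd^{\omega-1})$. The same analysis applies to every prefix of the text.

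Each level stores $O(1)$ summaries, one table and the workspace of one job. The space is therefore $\tO(D^2)=\tO(d^2)$.

The algorithm can fail only if the conclusion of Lemma~\ref{lem:good} fails, or if one of the $O(Hn)$ calls to Lemma~\ref{lem:run} fails. Each call draws a fresh prime, so a union bound gives correctness with high probability. The algorithm aborts if it creates a node of level $H$ or exceeds its time or space budget. This proves Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:barrier}}

\subsection{Worst-case Time}
Fix a language in NP and an input length $\ell$. By the Cook--Levin theorem, there is a 3-CNF formula $\varphi(x,y)$ of size $\poly(\ell)$ such that $x\in\{0,1\}^\ell$ is in the language if and only if $\varphi(x,y)$ holds for some $y$. The textbook reduction from 3-SAT to Subset Sum has one item for each literal. It gives positive integers $a_1,\dots,a_k$ and a target $b$, with $\poly(\ell)$ bits in total, such that $x$ is in the language if and only if some subset of sum $b$ contains exactly those items $i\le\ell$ for which $x_i=1$.

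Let $a'_i=2^\ell a_i+2^{i-1}$ for $i\le\ell$, and $a'_i=2^\ell a_i$ for $i>\ell$. Identify $x$ with the integer $\sum_ix_i2^{i-1}$. The low-order parts sum to less than $2^\ell$, so they cause no carry. Thus $x$ is in the language if and only if $2^\ell b+x$ is a subset sum of the $a'_i$. Equivalently, the expression
\[
R=\#\,(\varepsilon\mid\ta^{a'_1})\cdots(\varepsilon\mid\ta^{a'_k})\,\$
\]
occurs in the text $\#\,\ta^{2^\ell b+x}\,\$$. Here $d$ and $\log N$ are $\poly(\ell)$. So a memory state of the assumed algorithm has $\poly(\ell)$ bits, and the processing of one character is simulated by a circuit of size $\poly(\ell)$.

Let $\Delta=2^{\lfloor\ell/2\rfloor}$ and write $x=x'\Delta+x''$ with $0\le x''<\Delta$. For each value of $x'$, sample the state of the algorithm after it reads $\#\,\ta^{2^\ell b+x'\Delta}$, and hardwire that state. On input $x$, the circuit selects the state for $x'$. It simulates $\Delta$ further characters $\ta$, of which only the first $x''$ take effect, and then simulates $\$$. The random bits for these steps are sampled independently and hardwired too.

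This random circuit has size $2^{\ell/2}\poly(\ell)$ and is correct on each $x$ with probability at least $2/3$. The majority of $O(\ell)$ independent copies errs on each $x$ with probability below $2^{-\ell}$. Hence some choice of the copies is correct on all inputs, which proves part 1.

\subsection{Reporting All Endpoints}
Let $a_1,\dots,a_k$ and $b$ be an instance of Subset Sum with input size $s$, where $k$ is even without loss of generality. We simulate the meet-in-the-middle algorithm~\cite{HS74}. Every candidate solution will be verified, so we may assume that a solution exists.

\paragraph{Isolating a solution.}
Give each item an independent uniform weight $\omega_i\in\{1,\dots,2k\}$. By the isolation lemma~\cite{MVV87}, the solution of minimum weight is unique with probability at least $1/2$. For every $\lambda\in\{0,\dots,2k^2\}$, we try the instance with items $(2k^2+1)a_i+\omega_i$ and target $(2k^2+1)b+\lambda$. Its solutions are the original solutions of weight $\lambda$. We may therefore assume that there is a unique solution $S_1\cup S_2$, where $S_1$ and $S_2$ lie in the first and second halves of the items.

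No other subset of the first half has the same sum as $S_1$, and likewise for $S_2$ in the second half. This gives at most $2^{k/2+1}$ nonzero differences, each with $\poly(s)$ prime factors. Choose a random prime $p$ of magnitude $2^{k/2}\poly(s)$, for a sufficiently large polynomial. With probability at least $3/4$ it divides none of these differences. Then $S_1$ and $S_2$ are determined within their halves by their sums modulo $p$.

\paragraph{Listing residues.}
Given $o,c_1,\dots,c_{k'}\in[0,p)$ with $k'<k$, run the assumed algorithm on the expression
\[
\#\,\ta^o\,(\varepsilon\mid\ta^{c_1})\cdots(\varepsilon\mid\ta^{c_{k'}})\,(\ta^p)^*
\]
and the text $\#\,\ta^{(k+1)p}$. For $0\le r<p$, an occurrence ends after $kp+r$ letters $\ta$ if and only if $o$ plus some subset sum of the $c_i$ is congruent to $r$. Any symbol of the expression can be computed on demand. So we obtain the answers for $r=0,\dots,p-1$ in order, in $p\cdot\poly(s)$ time and $\poly(s)$ space. A majority of $O(\log k)$ copies makes each answer wrong with probability at most $1/(10k)$.

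We run one such listing for each item $i$. If $i$ is in the first half, it lists the residues of $\sum_{i'\in S}a_{i'}$ over the subsets $S$ of that half that contain $i$. If $i$ is in the second half, it lists the residues of $b-\sum_{i'\in S}a_{i'}$ over the subsets $S$ of that half that contain $i$. The $k$ listings advance together. For each $r$, we test whether the items whose listings contain $r$ form a solution.

When $r$ is the residue of the sum of $S_1$, the listing of item $i$ contains $r$ if and only if $i\in S_1\cup S_2$. Thus the solution is found with constant probability, in $2^{k/2}\poly(s)$ time and $\poly(s)$ space. This proves part 2.\qed

\appendix
\section{Missing Details}

\subsection{Proof of Lemma~\ref{lem:cut}}\label{app:cut}
A tree with $s\ge2$ nodes and maximum degree $3$ has an edge whose removal leaves two parts of at most $3s/4$ nodes each. Such an edge can be found in linear time. Remove it from the expression tree, order both parts recursively, and concatenate the two orders. Every gap is crossed by at most one removed edge from each depth of the recursion, and hence by $O(\log D)$ tree edges.

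Now replace each tree node by its two states, and put the padding states last. An edge of $\Aut$ joins states of tree nodes at distance at most $2$. If it crosses a gap between two tree nodes, then so does a tree edge on the path between its ends. Each tree edge lies on $O(1)$ such paths. Finally, states have constant degree, so the number of edges across the gap inside a tree node differs by $O(1)$ from that of a neighboring gap.\qed

\subsection{Proof of Lemma~\ref{lem:coef}}\label{app:coef}
Over $\mathbb F_p$, define
\[
\Phi(y)=\prod_{i=0}^L(y-2^i)=\sum_{k=0}^{L+1}\phi_ky^k,
\qquad
\Psi(y)=\frac{\Phi(y)}{y-2^t}=\sum_{k=0}^Lc_ky^k.
\]
For $F=\sum_{i=0}^LF_iz^i$ we have $\sum_kc_kF(2^k)=\sum_iF_i\Psi(2^i)=F_t\Psi(2^t)$. The elements $2^0,\dots,2^L$ are distinct, so $\theta=\Psi(2^t)$ is nonzero.

The product formula gives $(y-2^L)\Phi(2y)=2^L(2y-1)\Phi(y)$. Comparing coefficients here and in $\Phi(y)=(y-2^t)\Psi(y)$ yields
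\[
\phi_{k-1}=\frac{2^L(2^k-1)}{2^{k-1}-2^{L+1}}\,\phi_k,
\qquad
c_{k-1}=\phi_k+2^tc_k
\qquad(1\le k\le L+1),
\]
with $\phi_{L+1}=1$ and $c_{L+1}=0$. The denominators are nonzero by the assumption on $p$. Each step stores $O(1)$ field elements and performs $O(1)$ exponentiations and divisions.\qed

\end{document}
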